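\documentclass[twocolumn,amsmath,amssymb,10pt,a4paper]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sav}{s_{\mathrm{av}}}
\newcommand{\thm}[2]{\par\smallskip\noindent{\bf Theorem #1.} {\it #2}\par\smallskip}

\begin{document}

\title{Confinement and arrest in voter models with conserved dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The voter model with locally conserved magnetization has been reported to coarsen as $L\sim t^{1/5}$ in two dimensions, a law attributed to the diffusion and coalescence of clusters. We prove that the model has no such mechanism. Each phase is trapped in its bootstrap-percolation hull, and the cluster diffusion coefficient is exactly zero. At small minority density $p$ we obtain the density of interfaces explicitly. It stops at a plateau, for ever in systems of side up to $e^{(\pi^2/18-\epsilon)/p}$, and until a time of that order on the infinite lattice. For unbiased mixtures we show that the proposed cluster-size scaling fails whenever tilted domain walls carry a finite density of kinks. Finally, the dynamics obeys Ising detailed balance except for one move, the capture of isolated spins, and without that move it does not order.
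\end{abstract}

\maketitle

Does a cluster whose boundary never comes to rest eventually travel, and can such motion make a system order? For islands on a crystal surface both answers are yes. Atoms hopping along the rim give an island of linear size $L$ a diffusion coefficient $D_c\sim L^{-3}$ \cite{siclen}, and islands merge when they meet. This process, Smoluchowski ripening, is an alternative to the evaporation and condensation that usually govern conserved phase ordering \cite{bray}. It is tempting to carry it over to systems defined by rules of imitation instead of an energy.

The prototype of such systems is the voter model (VM), whose density of interfaces $\rho(t)$ decays only as $1/\ln t$ in two dimensions \cite{liggett,fk}. Caccioli, Dall'Asta, Galla and Rogers \cite{cdgr} turned it into a spin-exchange process. Their simulations of unbiased mixtures show domains with diagonal walls, and $\rho\sim t^{-x}$, $L\sim t^{n}$ with $x\simeq n\simeq0.21$. They explained this by Smoluchowski ripening. With $D_c\sim L^{-3}$, Kandel's coagulation theory \cite{kandel} gives
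\be\label{eq:smol}
P(s,t)=t^{-4/5}f(s/\sav),\quad \sav\sim t^{2/5},\quad L\sim t^{1/5},
\ee
where $P(s,t)$ is the number per site of clusters of $s$ spins and $\sav$ is their mean size. They concluded that local conservation accelerates ordering, but noted that biased mixtures coarsen very slowly. We know of no later analysis of this model in two dimensions.

Our aim is to replace this phenomenology by exact statements, and these turn out to overturn it. We show that (1) $D_c=0$ for every cluster; (2) in dilute mixtures conservation arrests ordering; (3) in unbiased mixtures Eq.~(\ref{eq:smol}) is incompatible with the wall dynamics on which it was based; and (4) ordering depends on the capture of isolated spins. The first two results use bootstrap percolation \cite{clr,al,holroyd}. We borrow this idea from the theory of the Kob--Andersen lattice gas, where Toninelli, Biroli and Fisher showed that finite groups of vacancies cannot travel and related finite-size arrest to the bootstrap threshold \cite{tbf}. We do not determine the ultimate growth law of the unbiased infinite system.

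{\em Microscopic dynamics.} Spins $s_i=\pm1$ occupy the sites of $\mathbb Z^d$ or of a torus, and each bond $ij$ is selected at rate one. Let $a_i$ be the number of neighbors of $i$, other than $j$, that oppose $s_i$, and define $a_j$ likewise. If $s_i\ne s_j$, the two spins are exchanged with probability
\be\label{eq:rate}
R_{ij}=\frac{a_i\,a_j}{(2d-1)^2}.
\ee
This is the rule of Ref.~\cite{cdgr}. An exchange is {\em allowed} if $R_{ij}>0$. Unless stated otherwise, $d=2$ and the spins are initially independent and up with probability $p$. Distances are lattice distances, and clusters are connected through nearest neighbors. We write $E$ for the number of bonds joining opposite spins and $\rho(t)$ for the mean fraction of such bonds. The mean number of clusters per site is $N(t)=\sum_sP(s,t)$, so that $\sav=1/N$ on a torus.

{\em Confinement of clusters.} Given a set of sites $A$, keep adding to it any site with at least two neighbors in the current set. The result is the bootstrap closure of $A$, which we call its {\em hull} $[A]$. Let $A_t$ be the set of up spins at time $t$.

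\thm{1}{In any dimension and for any initial configuration, $[A_t]\subseteq[A_{t'}]$ whenever $t\ge t'$. The same holds for the down spins.}

Indeed, an up spin can move from $i$ to $j$ only if $a_j\ge1$, that is, if $j$ has a second up neighbor. Then $j\in[A]$, so the new set of up spins lies in $[A]$, and so does its hull. Induction over the updates proves the theorem. This also works on the infinite lattice, where a given spin at a given time depends on finitely many updates. The proof applies as well to the variant of Ref.~\cite{cdgr} with $\Omega$ spins per site, if $A$ denotes the sites holding at least one up spin.

A site outside a rectangle has at most one neighbor in it. Any union of rectangles at mutual distance at least three is therefore its own hull. In particular, an isolated cluster can never place a single spin outside its initial bounding rectangle. Its center of mass $X_t$ stays bounded, and
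\be\label{eq:Dzero}
D_c=\lim_{t\to\infty}\frac{\langle|X_t-X_0|^2\rangle}{2d\,t}=0
\ee
for every size and shape. Clusters whose bounding rectangles are all at least three apart never coalesce, whatever their density.

In a dense system a cluster can advance, but only by using up the interface of others. Adding a site with two or more neighbors never increases the perimeter of a planar set. A cluster that interacts with others of total perimeter $\Pi$ therefore stays within $\Pi/2$ of its original rectangle. Contact is thus the cause of motion, whereas in Smoluchowski ripening it is the result.

The estimate $D_c\sim L^{-3}$ fails because it adds up boundary moves as if they were uncorrelated. Consider a rectangle with one corner spin removed. The vacancy wanders around the boundary for ever, so periphery diffusion never stops. Yet $X_t$ is a function of the position of the vacancy, and the displacements cancel.

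Theorem 1 also shows that ordering is fragile. In an unbiased initial state, set to $-1$ all sites with a coordinate equal to $0$ or $1$ modulo $\ell$. This affects a fraction less than $4/\ell$ of the sites, and no up cluster ever outgrows the linear size $\ell$. The ordinary planar VM, by contrast, orders from every initial state \cite{liggett}.

{\em Arrest of dilute mixtures.} For random initial conditions confinement leads to an explicit law. Let $\lambda=\pi^2/18$, fix $0<\epsilon<\lambda$, and put $\Lambda=e^{(\lambda-\epsilon)/p}$.

\thm{2}{As $p\to0$,
\be\label{eq:plateau}
\rho(t)=2p-6p^2+2p^2\big(e^{-4t/3}+e^{-2t/3}\big)+O(p^3).
\ee
The error is uniform (a) over all $t\ge0$ and all tori of side between $p^{-2}$ and $\Lambda$, and (b) over $0\le t\le\Lambda$ on $\mathbb Z^2$. In case (a), with probability tending to one, no up cluster ever exceeds a linear size of order $1/p$.}

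We show in Appendix~A that, up to the stated error, the hull consists of rectangles containing one or two up spins. These evolve independently. Single spins and adjacent pairs are frozen. A diagonal pair has four allowed moves and a collinear pair at distance two has two, each with rate $1/3$. Every such move makes the pair adjacent and lowers $E$ by two. Each kind of pair has density $2p^2$ per site to leading order, and there are two bonds per site. Hence
\[
\rho(t)-\rho(0)=-2p^2(1-e^{-4t/3})-2p^2(1-e^{-2t/3})
\]
up to $O(p^3)$. With $\rho(0)=2p(1-p)$ this is Eq.~(\ref{eq:plateau}).

Dilute mixtures are the natural setting for Smoluchowski's theory, and here its prediction fails completely. The comparison with the ordinary VM is also reversed. That model has $\rho(t)/\rho(0)\simeq\pi/\ln t$ for any $p$ \cite{liggett,fk}, so at $t=\Lambda$ it {\em retains} a fraction $O(p)$ of its interfaces. At the same time the conserved model has {\em lost} only a fraction $2p+O(p^2)$. This offers an explanation of the slow dynamics of biased mixtures noted in Ref.~\cite{cdgr}.

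{\em Cluster sizes in unbiased mixtures.} Theorem 1 removes the derivation of Eq.~(\ref{eq:smol}) at every composition. At $p=1/2$, however, clusters touch one another, and the scaling law might survive for some other reason. We now test it directly.

A horizontal {\em track} is a segment of a row such that all spins directly below it have one sign and all spins directly above it have the other. Vertical tracks are defined in the same way. A {\em kink} is a pair of opposite neighbors on a track, for example the middle row of
\[
\begin{matrix}-&-\\ +&-\\ +&+\end{matrix}
\]
The exchange of a kink is always allowed, and these are the moves that make up periphery diffusion. A long track is a stretch of wall that follows a lattice axis to within one spacing, so kinks on tilted walls lie on short tracks. Let $k_r(t)$ be the mean number per site of kinks whose maximal track has at most $r$ sites.

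\thm{3}{For all positive integers $r$ and $m$ there is a constant $C$ such that
\be\label{eq:kinks}
k_r(t)\le\frac{8}{m}\,\rho(t)+C\,N(t+1)
\ee
for all $t\ge0$, all initial conditions and all sufficiently large tori.}

The proof is in Appendix~B. It shows that a kink on a short track is either nearly alone on a long stretch of wall, or can generate a new cluster or a corner contact between clusters through local moves. For random initial conditions the inequality passes to $\mathbb Z^2$, since $k_r$ and $\rho$ are local and clusters larger than $s$ contribute at most $1/s$ to $N$.

In the picture of Ref.~\cite{cdgr}, horizontal and vertical walls are blocked, the observed walls are diagonal, and kinks move along them at a rate proportional to their length. This means that $k_r\ge\delta\rho$ at late times, for some fixed $r$ and $\delta>0$. Taking $m\ge16/\delta$ in Eq.~(\ref{eq:kinks}) gives
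\be\label{eq:sav}
\sav(t+1)\le\frac{\mathrm{const}}{\rho(t)}.
\ee
If $\rho\sim t^{-x}$ and $\sav\sim t^\beta$, then $\beta\le x$. Equation~(\ref{eq:smol}) requires $\beta=2x$, as does any scaling of compact clusters with a single length.

The conflict does not depend on the values of the exponents. An exchange raises $E$ by at most two, so $\rho(t+1)\le e^2\rho(t)$. By Eq.~(\ref{eq:sav}) the mean perimeter of a cluster, $4\rho/N$, then stays bounded. At least half of all clusters remain microscopic at all times, whereas in a scaling distribution their share tends to zero. Conversely, Eq.~(\ref{eq:smol}) with $\rho\sim1/L$ forces $k_r/\rho\to0$ for every $r$. It can hold only if tilted walls disappear or lose their kinks.

{\em A hidden potential.} Small clusters are also essential to the ordering itself. An exchange replaces $a_i$ by $3-a_i$ and $a_j$ by $3-a_j$, and changes $E$ by $\Delta E=6-2a_i-2a_j$. For $a=1,2$ we have $a/(3-a)=2^{2a-3}$. Whenever $a_i,a_j\in\{1,2\}$, the forward and backward rates therefore satisfy
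\be\label{eq:db}
\frac{R_{ij}}{R'_{ij}}=\frac{a_ia_j}{(3-a_i)(3-a_j)}=2^{-\Delta E}.
\ee
This is detailed balance for the Ising model at coupling $\frac12\ln2\simeq0.347$, below the critical value $0.441$. The only other allowed moves have $a_i=3$ or $a_j=3$. In these an isolated spin joins a spin of its own sign, and the reverse move is forbidden. We call them {\em captures}.

\thm{4}{If captures are suppressed, the unbiased mixture never orders: there is $c>0$ such that $\rho(t)\ge c$ for all $t$, on all large tori and on $\mathbb Z^2$.}

We use the standard free-energy method \cite{holley}. On a torus with $V$ sites let $S$ be the entropy of the distribution $\mu_t$ of configurations, and put $F=\langle E\rangle\ln2-S$. Up to a constant, $F$ is the relative entropy with respect to the stationary weight $2^{-E}$, so it never increases. Initially $\langle E\rangle=V$ and $S=V\ln2$, so $F=0$.

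Only moves with $a_i=a_j=1$ or $a_i=a_j=2$ change $E$. At $t=0$ each case has probability $(3/8)^2$ on a bond with opposite spins, so
\[
\frac{d\langle E\rangle}{dt}\Big|_{t=0}=V\Big(\frac38\Big)^2\Big(\frac29-\frac89\Big)=-\frac{3V}{32}.
\]
Let $\eta^b$ be the configuration $\eta$ with bond $b$ exchanged, and $R_b(\eta)$ the rate of this move. From $\ln y\ge1-1/y$,
\begin{align*}
\dot S&=\sum_{\eta,b}\mu_t(\eta)R_b(\eta)\ln\frac{\mu_t(\eta)}{\mu_t(\eta^b)}\\
&\ge\sum_b\big\langle R_b(\eta)-R_b(\eta^b)\big\rangle .
\end{align*}
The right side vanishes at $t=0$, and averages of local observables have bounded time derivatives. Hence $F/V\le-\frac{3\ln2}{32}t+O(t^2)$, uniformly in $V$. There are thus $t_0,c_0>0$ such that $\rho\ge1/4$ before $t_0$, and $S\ge-F\ge c_0V$ afterwards. A configuration is fixed by one spin and by its set of bonds with opposite spins. So $S\le\ln2+2VH(\rho)$, where $H$ is the binary entropy, and $\rho$ stays away from zero. The limit $V\to\infty$ gives the statement on $\mathbb Z^2$.

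{\em Conclusions.} The conserved VM does not undergo Smoluchowski ripening. Its clusters cannot diffuse, dilute mixtures arrest where the ordinary VM orders, and tilted walls with kinks produce too many small clusters for Eq.~(\ref{eq:smol}) to hold. In two dimensions the model is a high-temperature Ising lattice gas with kinetic constraints, and all of its irreversibility lies in the capture of isolated spins.

Several questions remain open. Our results do not contradict the measured exponent $0.21$ over the simulated range, but they remove the argument that its limit is $1/5$. Theorem 2 does not exclude coarsening of the infinite system after time $\Lambda$. Theorem 3 concerns the full distribution $P(s,t)$, and leaves room for its large-$s$ part to scale separately. A theory of the unbiased mixture will have to describe walls that exchange spins with a population of immobile small clusters. It is not known whether $\rho(t)$ then tends to zero at all.

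\appendix

\section{Proof of Theorem 2}

Call a rectangle {\em spanned} if it is the hull of the initial up spins inside it. We use the following estimate of Holroyd \cite{holroyd}. It is his Theorem 2(ii), combined with the comparison inequality in the proof of his Theorem 1(ii). For every $\epsilon>0$ there is $B>0$ such that, for all small $p$ and $\ell_*=\lfloor B/2p\rfloor-1$, a given rectangle with longer side in $[\ell_*,2\ell_*+1]$ is spanned with probability at most $e^{-(2\lambda-\epsilon)/p}$.

{\em Reduction to a finite system.} In case (b) fix a bond, and set all initial spins farther than $400\Lambda$ from it to $-1$. Use the same random updates for both systems. An update depends on eight spins, each site lies on four bonds, and one update carries information over a distance of at most two. A discrepancy at the bond before time $\Lambda$ thus needs a time-ordered chain of $q=\lfloor199\Lambda\rfloor$ updates. Its probability is at most $2(32\Lambda)^q/q!\le2^{1-q}$, which is negligible. In both cases we may therefore assume that the up spins lie in a region of area $O(\Lambda^2)$. The rest of the argument holds for all times.

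{\em Large rectangles.} Following Ref.~\cite{al}, build the hull from single up spins by repeatedly replacing two rectangles at distance at most two by their bounding rectangle. All rectangles obtained are spanned, and the largest side length $\ell$ grows at most to $2\ell+1$ in one step. If it ever reaches $\ell_*$, there is a spanned rectangle with longer side in $[\ell_*,2\ell_*+1]$. There are $O(\Lambda^2p^{-2})$ candidates, so this has probability $O(p^{-2}e^{-\epsilon/p})$.

Otherwise the hull consists of spanned rectangles with sides below $\ell_*$, at mutual distance at least three. None of them wraps around the torus, whose side is at least $p^{-2}$. By Theorem 1 all spins outside them stay down, so the rectangles evolve independently. This proves the bound on cluster sizes.

{\em Intermediate rectangles.} Let $W$ be the set of sites within distance ten of the bond. A spanned rectangle with longer side $\ell$ has no two adjacent empty lines perpendicular to that side. Its probability is therefore at most $[1-(1-p)^{2\ell}]^{\lfloor\ell/2\rfloor}$. For $6\le\ell<\ell_*$ and $p\le1/2$ this is at most
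\[
(2\ell p)^3\,\theta^{\lfloor\ell/2\rfloor-3},\qquad\theta=1-e^{-4B}<1.
\]
There are $O(\ell^3)$ such rectangles meeting $W$, and the sum over $\ell$ is $O(p^3)$. The probability of three up spins in $W$, or in a rectangle with $\ell\le5$ that meets $W$, is also $O(p^3)$.

Outside an event of probability $O(p^3)$, then, $W$ contains at most two up spins, and so does each hull rectangle that meets $W$. Any hull rectangle containing an end of the bond lies inside $W$, and the bond evolves as if all spins outside $W$ were down. Up to $O(p^3)$, the difference $\rho(t)-\rho(0)$ is thus $p^2$ times a sum over isolated pairs, which was evaluated in the main text.

\section{Proof of Theorem 3}

Put $K=2(r+m)+20$ and let the side of the torus exceed $10K$. A {\em saddle} is a $2\times2$ block with checkerboard spins. Call a kink {\em fertile} if some sequence of allowed exchanges within distance $K$ of it, possibly empty, produces a saddle or an entire cluster within that distance. Otherwise call it {\em sterile}. We bound the two kinds separately.

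{\em Step 1: fertile kinks.} Draw the dual edges that separate opposite spins. They form a graph whose faces are the clusters. Its vertices have degree four at saddles and degree two elsewhere, so edges minus vertices equals the number of saddles. By Euler's formula on the torus, there are at least as many clusters as saddles. Such relations are classical in percolation theory \cite{sykes}.

Suppose that a kink is fertile at time $t$. Its neighborhood has finitely many configurations, so the required sequence can be taken of bounded length. Each of its moves has rate at least $1/9$. With probability at least $c(K)>0$, exactly this sequence occurs during $[t,t+1]$, and no other bond touching a site within distance $K+2$ is selected. Each saddle or cluster present at time $t+1$ is credited in this way to $O(K^2)$ kinks at most. The mean number of fertile kinks per site is therefore at most $C\,N(t+1)$.

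{\em Step 2: ends of tracks.} The spins on a track can be permuted at will by allowed exchanges. Consider a track on row $0$ that contains both signs and ends at $(b,0)$, in the sense that it cannot be prolonged to column $b+1$. By symmetry, let the spins below it be up and those above it be down. Write $u_y$ for the spin at $(b+1,y)$.

If $u_{-1}<u_0$, bringing a down spin to $(b,0)$ creates a saddle. If $u_0<u_1$, bringing an up spin there creates one. Otherwise $u_{-1}\ge u_0\ge u_1$. Since $(u_{-1},u_1)\ne(+,-)$, all three then have the same sign $\sigma$, and we speak of a {\em $\sigma$-end}.

Suppose that the track has a $\sigma$-end and contains two spins of sign $\sigma$. By symmetry take $\sigma=-$. Arrange the last three spins as $(-,+,-)$. Exchange $(b,-1)$ with $(b,0)$, and then $(b-1,0)$ with $(b-2,0)$. Both moves are allowed, and they leave an isolated up spin at $(b,0)$. Near a sterile kink, the following therefore holds in every configuration reachable by local moves:
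\begin{quote}
$(*)$ Each end of a track containing both signs is a $\sigma$-end for some $\sigma$, and the track contains exactly one spin of sign $\sigma$.
\end{quote}

{\em Step 3: diagonal walls.} Orient the dual edges with up spins on their right, and join them into closed contours, turning right at saddles. A {\em side} is a maximal straight piece of a contour. Away from saddles, a kink corresponds exactly to a side of length one at whose two ends the contour turns in opposite directions.

Four consecutive kinks on a contour can produce a saddle. Up to symmetry they are the four bonds of the path
\[
(0,0),\ (1,0),\ (1,-1),\ (2,-1),\ (2,-2),
\]
with spins $+,-,+,-,+$. Being kinks, they force $(0,-1)$ and $(1,-2)$ to be up, and $(0,1)$, $(1,1)$, $(2,0)$, $(3,-1)$, $(3,-2)$ to be down. Move up spins in the order
\begin{gather*}
(0,0)\to(1,0),\qquad(2,-2)\to(2,-1),\\
(1,0)\to(2,0),\qquad(2,-1)\to(2,-2).
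\end{gather*}
All four moves are allowed, and the block $\{1,2\}\times\{-1,0\}$ ends as a saddle. So four consecutive kinks cannot arise near a sterile kink.

{\em Step 4: sterile kinks are sparse.} Let $\kappa$ be a sterile kink whose maximal track $T_0$ has at most $r$ sites. Its contour is longer than $K$, since otherwise it would enclose a cluster near $\kappa$. We claim that the $m$ contour edges starting at $\kappa$ contain at most four kinks. All moves used below lie within distance $K$ of $\kappa$, so no saddle appears.

By $(*)$, the forward end of $T_0$ is a $\sigma$-end and $T_0$ holds a single spin $\sigma$. Move this spin to the forward end. The contour now has two consecutive kinks there, a pattern that we call a {\em notch}. The side that follows has been shortened by at most one, and the contour beyond it is unchanged.

Consider any notch followed by a side $v$ of length $\ell$. By symmetry, its second kink separates a down spin at $(0,0)$ from an up spin at $(1,0)$, and $v$ runs above the up spins $(1,0),\dots,(\ell,0)$. Let $T$ be the track of this kink. The first kink of the notch forces $(-1,-1)$ to be down. So $T$ has a $(-)$-end at $(0,0)$, and by $(*)$ this is its only down spin.

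The track cannot stop before column $\ell$, because the three spins beyond its end would then not be equal. It cannot go further, because its next spin would be up and would prolong $v$. So $T$ ends at $(\ell,0)$, and there are two cases.

(U) This is a $(-)$-end. The contour then turns the same way at both ends of $v$, and the next side has length at least two. Move the down spin to $(\ell,0)$. This creates a new notch, shortens the next side by one, and leaves the contour beyond unchanged.

(Z) This is a $(+)$-end. By $(*)$ we have $\ell=1$. Then $v$ is a kink, and with the preceding kink it forms a new notch. No move is needed.

Apply this step in turn to all further sides contained in the $m$ edges. Case (Z) cannot occur twice in succession, since that would give four consecutive kinks. Every side treated, except the first, thus either follows a step (U) and originally had length at least two, or follows a step (Z) and is itself of type (U). In neither case was it a kink of the original configuration. The only possible kinks are at most two on $T_0$, the edge running along the last site of $T_0$, and the first side treated. This proves the claim.

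Any $m$ consecutive contour edges therefore contain at most four sterile kinks with tracks of at most $r$ sites, as one sees by applying the claim to the first of them. Averaging over the position of the $m$ edges, there are at most $4E/m$ such kinks in total, or $8\rho/m$ per site on average. Together with Step 1 this proves Eq.~(\ref{eq:kinks}).

\begin{thebibliography}{99}
\bibitem{siclen} C. DeW. Van Siclen, Phys. Rev. Lett. {\bf 75}, 1574 (1995); S. V. Khare, N. C. Bartelt, and T. L. Einstein, Phys. Rev. Lett. {\bf 75}, 2148 (1995).
\bibitem{bray} A. J. Bray, Adv. Phys. {\bf 43}, 357 (1994).
\bibitem{liggett} T. M. Liggett, {\em Interacting Particle Systems} (Springer, New York, 1985).
\bibitem{fk} L. Frachebourg and P. L. Krapivsky, Phys. Rev. E {\bf 53}, R3009 (1996).
\bibitem{cdgr} F. Caccioli, L. Dall'Asta, T. Galla, and T. Rogers, Phys. Rev. E {\bf 87}, 052114 (2013). We refer to the text of arXiv:1208.2050.
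\bibitem{kandel} D. Kandel, Phys. Rev. Lett. {\bf 79}, 4238 (1997).
\bibitem{clr} J. Chalupa, P. L. Leath, and G. R. Reich, J. Phys. C {\bf 12}, L31 (1979).
\bibitem{al} M. Aizenman and J. L. Lebowitz, J. Phys. A {\bf 21}, 3801 (1988).
\bibitem{holroyd} A. E. Holroyd, Probab. Theory Relat. Fields {\bf 125}, 195 (2003); arXiv:math/0206132.
\bibitem{tbf} C. Toninelli, G. Biroli, and D. S. Fisher, J. Stat. Phys. {\bf 120}, 167 (2005); W. Kob and H. C. Andersen, Phys. Rev. E {\bf 48}, 4364 (1993).
\bibitem{holley} R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).
\bibitem{sykes} M. F. Sykes and J. W. Essam, J. Math. Phys. {\bf 5}, 1117 (1964).
\end{thebibliography}

\end{document}
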